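\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\floatstyle{ruled}
\newfloat{Algorithm}{htbp}{alg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\iv}[2]{[#1\,\mathpunct{\ldotp\ldotp}#2]}
\newcommand{\st}[1]{\lfloor #1\rfloor}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\shift}{\operatorname{shift}}
\newcommand{\kw}[1]{\textbf{#1}}
\newenvironment{code}{\begin{tabbing}\quad\=\quad\=\quad\=\quad\=\quad\=\kill}{\end{tabbing}}

\title{Near-Linear Algorithms for Minimum Generators\\ of Intervals and Circular Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of intervals \emph{generates} another one if every member of the second is a union of members of the first. Gy\H{o}ri proved a minimax theorem for the size of a smallest generating family, and Frank and Jord\'an extended it to arcs of a circle. The fastest published algorithm for the line, given by Franzblau and Kleitman in 1984, is quadratic, and Knuth asked whether its method can be carried over to the circle. We compute optimal solutions for both sides of both minimax theorems in deterministic time $O(m\log m\log\log m)$ and linear space, where $m$ is the number of intervals or arcs. The main step is a greedy rule that combines the Franzblau--Kleitman reductions of two adjacent ranges of points. Applied recursively the rule solves the line, and applied by repeated doubling it solves the circle. The same time bound follows for covering a vertically convex polygon with the fewest rectangles.
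\end{abstract}

\section{Introduction}

Suppose that we want to store a few intervals from which each interval of a given family can be recovered as a union. It is not enough to discard the members that are unions of other members. Take, for example,
\[
F=\{\,\iv00,\ \iv02,\ \iv13,\ \iv23\,\}.
\]
Nothing can be discarded, and yet the three intervals $\iv00$, $\iv12$ and $\iv23$ suffice. Two do not: in the sequence $\iv00,\iv02,\iv13$ each interval has a point missing from its predecessors, so each needs a new generator.

Gy\H{o}ri~\cite{Gyo} proved that a sequence of this kind always certifies the optimum. His motivation was geometric. Covering an orthogonal polygon with the fewest rectangles is NP-hard~\cite{CuR}, but when every vertical line meets the polygon in a segment it becomes a problem about generating intervals. Franzblau and Kleitman~\cite{FrK} turned the theorem into a quadratic algorithm, which repeatedly finds a region covered twice and saves one interval there. Frank and Jord\'an~\cite{FrJ} later proved a minimax theorem for arcs of a circle by different means. In his study of the Franzblau--Kleitman algorithm, Knuth~\cite[\S2]{Knu} asked whether its methods can be lifted to that setting.

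We give algorithms for the line and for the circle that run in time $O(m\log m\log\log m)$ on $m$ intervals or arcs. They return a minimum generating family together with a certificate of optimality, and they use only sorting and standard search structures. The bound is within a factor $O(\log\log m)$ of the number of comparisons needed to solve the problem.

A single step of Franzblau and Kleitman may rewrite a constant fraction of the family, so we never carry out their steps. We compute directly the multiset of regions where the steps would take place, which we call the \emph{surplus}. The surplus can be defined relative to any range of points. We show that the surpluses of two adjacent ranges determine that of their union through a greedy matching. Intervals that pass over a whole range are handled separately, using antichains of minimal intervals, so every interval takes part in only logarithmically many subproblems.

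Sections~\ref{sec:def} and~\ref{sec:surplus} define the problem and the surplus, and Section~\ref{sec:remarks} fixes the computational model. In Section~\ref{sec:compute} we compute the surplus. We then derive optimal solutions from it, first on the line and then on the circle.

\section{Generators and demands}
\label{sec:def}

An \emph{interval} $\iv\ell r$ is a nonempty set of consecutive integers, with \emph{extremes} $\ell$ and $r$; we say that it \emph{starts} at $\ell$ and \emph{ends} at $r$. When $\ell>r$ the notation stands for the empty set. An \emph{arc} is a nonempty set of consecutive points of a finite cycle, other than the whole cycle. Families are multisets, and $+$ and $-$ act on multiplicities. The following definitions apply to arcs as well as to intervals.

A \emph{demand} of a family $F$ is a pair $(I,x)$ with $x\in I\in F$. An interval $J$ \emph{serves} it if $x\in J\subseteq I$. A family $G$ \emph{generates} $F$ if each demand is served by a member of $G$, or equivalently if each member of $F$ is a union of members of $G$. A set of demands is \emph{independent} if no interval serves two of them. An independent set is never larger than a generating family.

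\begin{theorem}
\label{thm:main}
Given $m$ intervals or $m$ arcs by their extremes, one can compute a generating family and an independent set of demands of the same size in deterministic time $O(m\log m\log\log m)$ and space $O(m)$.
\end{theorem}

A sequence $I_1,\dots,I_k$ is \emph{increasing} if each $I_i$ has a \emph{fresh} point $x_i\notin I_1\cup\dots\cup I_{i-1}$. The demands $(I_i,x_i)$ are then independent. On the line our independent set will come from an increasing sequence, whose members form a maximum \emph{irredundant} subfamily in Knuth's terminology.

\subsection{Examples}

On the circle, increasing sequences are not enough. The arcs $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$ of a cycle with three points have no increasing sequence of length three. Pairing each arc with its first point, however, gives three independent demands.

For a geometric instance, take a vertically convex orthogonal polygon with $m$ vertices and draw the grid through its vertices. Regard the columns as points, and let $F$ consist of the sets of columns spanned by maximal horizontal runs of cells. There are $O(m)$ distinct such sets, and a sweep finds them in time $O(m\log m)$. To a generator $J$ associate the tallest rectangle of the polygon spanning the columns $J$, found by two range queries. By convexity it meets every row in which all these columns lie in the polygon, so a generating family yields a cover. To a demand $(I,x)$ associate the cell in column $x$ of a run spanning $I$. The columns of a rectangle containing two such cells would serve both demands. Theorem~\ref{thm:main} thus gives a minimum rectangle cover, and equally many cells no two of which lie in a common rectangle of the polygon.

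Finally, let $F$ describe the rows of a $0$--$1$ matrix whose ones are consecutive in each row. A generating family is a cover of the ones by all-ones submatrices, and an increasing sequence is a triangular submatrix with ones on the diagonal. Hence we obtain the Boolean rank of the matrix, that is, the biclique cover number of a convex bipartite graph.

\section{The surplus}
\label{sec:surplus}

Until Section~\ref{sec:circle} we work on the line. For an interval $t$, let $F|t$ be the family of members of $F$ contained in $t$. We write $\#_tF$ for its size, and $\#_{t,x}F$ for the number of its members that contain $x$.

An interval $s$ is \emph{bad} if $\#_{s,x}F\geq2$ for all $x\in s$. Let $s$ be a minimal bad interval, and let $\iv{a_1}{b_1},\dots,\iv{a_k}{b_k}$ be the maximal members of $F|s$, from left to right. \emph{Reducing} $s$ replaces these $k$ members by the $k-1$ intervals $\iv{a_{i+1}}{b_i}$. We rely on the following results of Franzblau and Kleitman, in the form proved by Knuth.

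\begin{theorem}[{\cite{FrK} and \cite[\S\S11--19]{Knu}}]
\label{thm:fk}
Starting from a finite family $F$ of distinct intervals, reduce minimal bad intervals until none is left.
\begin{enumerate}
\item The intervals introduced by a reduction are nonempty and not already present. An interval that is not bad never becomes bad.
\item The multiset $S$ of reduced intervals does not depend on the choices made. For every interval $t$, the longest increasing sequence in $F|t$ has length $\#_tF-\#_tS$.
\end{enumerate}
\end{theorem}

We need a version in which only some points may be fresh. Given a set $X$ of \emph{active} points, let $f_X(t)$ be the largest length of an increasing sequence in $F|t$ with fresh points in $X$, and let $f_X(\emptyset)=0$. We omit $X$ when all points are active.

\begin{lemma}
\label{lem:surplus}
For every finite family $F$ and every $X$ there is a unique family $S_X=S_X(F)$, the \emph{surplus}, such that $f_X(t)=\#_tF-\#_tS_X$ for all intervals $t$.
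\end{lemma}
\begin{proof}
The numbers $\#_tS_X$ determine the multiplicities by inclusion--exclusion. If all points are active, apply Theorem~\ref{thm:fk} to the distinct members of $F$ and add the repeated copies to $S$. In general, add to $F$ a singleton for each inactive point of $\bigcup F$, obtaining $F'$. If $t$ contains $q$ of these singletons, the longest increasing sequence in $F'|t$ has length $f_X(t)+q$: the singletons can be placed first, and no sequence has more than $q$ inactive fresh points. So we can take $S_X(F)=S(F')$.
\end{proof}

The definition has three immediate consequences. First, $|S_X|\leq|F|$. Second, adding to $F$ an interval disjoint from $X$ just adds that interval to $S_X$. Third, the surplus is \emph{local}: $S_X|t$ depends only on $F|t$ and $X\cap t$.

For $x\in t=\iv\ell r$, put $\chi(t,x)=\min\{1,\#_{t,x}F\}$ and
\[
c_X(t,x)=\#_{t,x}F-\#_{t,x}S_X=f_X\iv\ell r-f_X\iv\ell{x-1}-f_X\iv{x+1}r .
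\]

\begin{lemma}
\label{lem:tight}
For all $x\in X\cap t$ we have $c_X(t,x)\geq\chi(t,x)$, with equality iff $c_X(t,x)\leq1$. If $X\cap t$ is nonempty, equality holds at one of its points.
\end{lemma}
\begin{proof}
Concatenate optimal sequences for the two sides of $x$, and append a member containing $x$ if there is one. This proves the inequality. The condition for equality follows from $c_X(t,x)\leq\#_{t,x}F$. If $f_X(t)=0$, then $c_X(t,x)=0$ for all $x$. Otherwise let $x$ be the last fresh point of an optimal sequence. Each earlier member lies on one side of $x$, so $c_X(t,x)\leq1$.
\end{proof}

The next lemma says that deactivating a suffix of the points can only add left extremes to the surplus. The reason is that deactivation can be simulated by extending the family to the right.

\begin{lemma}
\label{lem:mono}
Let $\ell\leq p<r$ and $Y=\{x\in X\mid x\leq p\}$. Then
\[
f_X\iv\ell r-f_X\iv{\ell+1}r\geq f_Y\iv\ell r-f_Y\iv{\ell+1}r.
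\]
Equivalently, $S_X|\iv\ell r$ has at most as many members starting at $\ell$ as $S_Y|\iv\ell r$.
\end{lemma}
\begin{proof}
Call the two sides $\delta_X$ and $\delta_Y$, and let $k$ be the number of members of $F|\iv\ell r$ starting at $\ell$. The two numbers in the second statement are $k-\delta_X$ and $k-\delta_Y$.

Form $F'$ by adding to $F|\iv\ell r$ the interval $\iv y{r+1}$ for each of the $q$ points $y\in X\cap\iv{p+1}r$, and let $f'_X$ refer to $F'$. For $u\in\{\ell,\ell+1\}$ we have
\[
f'_X\iv u{r+1}=f_Y\iv ur+q .
\]
Indeed, the new intervals avoid $Y$ and can be placed first, by decreasing $y$. Conversely, at most $q$ fresh points lie outside $Y$, and the members with fresh points in $Y$ belong to $F$. Hence $S_X(F')|\iv\ell{r+1}$ has $k-\delta_Y$ members starting at $\ell$. By locality, $k-\delta_X$ of them end at $r$ or before.
\end{proof}

\section{General remarks}
\label{sec:remarks}

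We use a random-access machine with words of logarithmic size. The boundaries of the input members cut the line or the circle into $O(m)$ pieces, and every member is a union of pieces. Contracting each piece to a point does not change the problem: generators are expanded back to whole pieces, and a demand may use any point of its piece. After one sort we may therefore assume that the points are $1,\dots,n$ with $n=O(m)$.

This sort is the only step that compares the original extremes. Any comparison-based algorithm needs $\Omega(m\log m)$ comparisons, because $m$ singletons require $m$ generators iff they are distinct.

Our recursions halve a range of points, so they have depth $O(\log m)$. We execute them bottom-up, one level at a time. All lists that must be sorted at the same step of a level are sorted together by radix sort. They have $O(m)$ items of magnitude $O(m^2)$ in total, so this takes time $O(m)$.

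A \emph{queue} is a multiset of integers from a range of size $O(m)$, supporting insertion, deletion, minimum and predecessor. A van Emde Boas tree~\cite{vEB} with multiplicity counters performs each operation in time $O(\log\log m)$ and uses space $O(m)$. We allocate one queue and empty it after each use.

\section{Algorithms for the surplus}
\label{sec:compute}

\subsection{Merging adjacent ranges}

Let $X$ be the union of an interval $Y$ ending at $p$ and an interval $Z$ starting at $p+1$. An interval is \emph{crossing} if it contains both $p$ and $p+1$.

A crossing member $\iv\ell v$ of $S_Y$ can be read as an offer: as far as the points of $Y$ are concerned, one interval can be saved in any region that starts at $\ell$ and ends at $v$ or later. Likewise, a crossing member $\iv ur$ of $S_Z$ offers a saving in any region that ends at $r$ and starts at $u$ or earlier. If $\ell\leq u$ and $v\leq r$, the two offers agree on the region $\iv\ell r$. Algorithm~\ref{alg:merge} pairs offers greedily, preferring small regions.

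\begin{Algorithm}
\begin{code}
\kw{function} merge($A$, $B$, $p$)\\
\>output the members of $A$ ending at or before $p$, and those of $B$ starting after $p$;\\
\>delete all noncrossing members from $A$ and $B$; \ $Q\leftarrow\emptyset$;\\
\>\kw{for} each right extreme $r$ occurring in $A$ or $B$, in increasing order, \kw{do}\\
\>\>insert into $Q$ the left extremes of the members of $A$ ending at $r$;\\
\>\>\kw{for} each member $\iv ur$ of $B$ \kw{do}\\
\>\>\>\kw{if} $Q$ has an element $\leq u$ \kw{then}\\
\>\>\>\>remove one copy of the largest such element $\ell$, and output $\iv\ell r$
\end{code}
\caption{\label{alg:merge}Merging two surpluses.}
\end{Algorithm}

For the family in the introduction, with $Y=\iv01$ and $Z=\iv23$, we have $S_Y=\{\iv03,\iv23\}$ and $S_Z=\{\iv00,\iv13\}$. The algorithm pairs $\iv03$ with $\iv13$ and outputs just $\iv03$.

\begin{theorem}
\label{thm:merge}
On input $A=S_Y(F)$ and $B=S_Z(F)$, Algorithm~\ref{alg:merge} outputs $S_X(F)$.
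\end{theorem}
\begin{proof}
The noncrossing members are correct by locality. From now on $A$ and $B$ contain only their crossing members. For a family $M$ of crossing intervals and a crossing interval $t=\iv\ell r$, define, counting with multiplicity,
\begin{align*}
\alpha&=|\{\iv\ell v\in A\mid v\leq r\}|-|\{\iv\ell v\in M\mid v<r\}|,\\
\beta&=|\{\iv ur\in B\mid u\geq\ell\}|-|\{\iv ur\in M\mid u>\ell\}|.
\end{align*}
These numbers involve only members of $M$ properly contained in $t$. By induction on $|t|$, at most one $M$ gives every $t$ multiplicity $\min\{\alpha,\beta\}$.

The crossing part of the output has this property. After the insertions for $r$, the queue holds $\alpha$ copies of $\ell$. There are $\beta$ members $\iv ur$ of $B$ with $u\geq\ell$ that do not obtain an element larger than $\ell$. Each of them takes a copy of $\ell$ if one is left, and no other member does.

Now let $M$ be the crossing part of $S_X$, and let $\mu$ be the multiplicity of $t$ in $M$. For $u\leq p$, let $e(u)$ be the number of members of $A$ that start at $u$ and end at $r$ or before, minus the corresponding number for $M$. The families $S_X$ and $S_Y$ agree on intervals ending at or before $p$, so Lemma~\ref{lem:mono} gives $e(u)\geq0$. In particular $\alpha-\mu=e(\ell)\geq0$. For $x\in Y\cap t$, Lemma~\ref{lem:tight} yields
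\[
c_X(t,x)=c_Y(t,x)+\sum_{u=\ell}^xe(u)\geq\chi(t,x)+\alpha-\mu .
\]
By symmetry $\beta-\mu\geq0$, and $c_X(t,x)\geq\chi(t,x)+\beta-\mu$ for $x\in Z\cap t$. But $c_X(t,x)=\chi(t,x)$ at some $x\in X\cap t$, again by Lemma~\ref{lem:tight}. Therefore $\mu=\min\{\alpha,\beta\}$.
\end{proof}

\subsection{Intervals that contain the range}

Theorem~\ref{thm:merge} alone gives a quadratic recursion, since a long interval meets many ranges. We now show that the members containing a range can be set aside and put back in linear time.

For an interval $X$, let $C_X(F)$ be the set of minimal intervals $t$ such that the members of $F|t$ cover $X$. This is an \emph{antichain}: no member contains another, so left and right extremes sort it in the same way. It has at most $|F|$ members, because each starts where some member of $F$ does. If $X=Y\cup Z$, then
\[
C_X(F)=\operatorname{AND}\bigl(C_Y(F),C_Z(F)\bigr),
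\]
where AND returns the minimal intervals containing a member of each argument. Similarly, OR returns the minimal members of the union of its arguments. Both operators take linear time on two sorted antichains~\cite{BoV}.

For an antichain $C=\{\iv{\ell_1}{r_1},\dots,\iv{\ell_k}{r_k}\}$ in sorted order, let $C^+=\{\iv{\ell_i}{r_{i+1}}\mid 1\leq i<k\}$. The members of $C$ inside an interval $t$ are consecutive. Hence $\#_tC-\#_tC^+$ is $1$ if $t$ contains a member of $C$, and $0$ otherwise.

\begin{lemma}
\label{lem:pass}
Let every member of $P$ contain the interval $X$, and put $C=C_X(F)$ and $D=C_X(F+P)$. Then $D$ is the set of minimal members of $C+P$, and
\[
S_X(F+P)=S_X(F)+P+(C-C^+)-(D-D^+).
\]
\end{lemma}
\begin{proof}
The first claim is immediate. A member of $P$ leaves no active point fresh, so it can only be last in a sequence. If $F|t$ covers $X$, that last member can be replaced by a member of $F|t$ containing its fresh point. If $F|t$ does not cover $X$, any member of $P|t$ can be appended to any sequence in $F|t$. Thus adding $P$ raises $f_X(t)$ by one when $(F+P)|t$ covers $X$ and $F|t$ does not, and leaves it unchanged otherwise. The increase is $(\#_tD-\#_tD^+)-(\#_tC-\#_tC^+)$, and the formula follows from Lemma~\ref{lem:surplus}.
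\end{proof}

\begin{Algorithm}
\begin{code}
\kw{function} surplus($X$, $F$)\\
\>$P\leftarrow$ the members of $F$ containing $X$; \ $S\leftarrow\emptyset$; \ $C\leftarrow\emptyset$;\\
\>\kw{if} $|X|>1$ \kw{then}\\
\>\>split $X$ into halves $Y$ and $Z$;\\
\>\>$(A,C_0)\leftarrow$ surplus($Y$, the members of $F-P$ meeting $Y$);\\
\>\>$(B,C_1)\leftarrow$ surplus($Z$, the members of $F-P$ meeting $Z$);\\
\>\>$S\leftarrow$ merge($A$, $B$, $\max Y$); \ $C\leftarrow\operatorname{AND}(C_0,C_1)$;\\
\>$D\leftarrow\operatorname{OR}(C,\text{ the minimal members of }P)$;\\
\>\kw{return} $\bigl(S+P+(C-C^+)-(D-D^+),\ D\bigr)$
\end{code}
\caption{\label{alg:surplus}The recursion for the surplus. Every member of $F$ must meet $X$.}
\end{Algorithm}

\begin{theorem}
\label{thm:surplus}
Algorithm~\ref{alg:surplus} returns $S_X(F)$ and $C_X(F)$. If $|X|$ and $|F|$ are $O(m)$, it takes time $O(m\log m\log\log m)$ and space $O(m)$.
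\end{theorem}
\begin{proof}
If $|X|=1$, then $F-P$ is empty. Otherwise, the members of $F-P$ that miss $Y$ lie to its right. They would only add themselves to $A$, where merge would ignore them, and likewise for $Z$. By induction and Theorem~\ref{thm:merge}, we get $S=S_X(F-P)$ and $C=C_X(F-P)$. Lemma~\ref{lem:pass} completes the proof of correctness.

A member is passed to a subrange iff it meets the subrange and does not contain its parent. It then has an extreme in the parent, so it takes part in at most four calls per level. The inputs of a level can thus be listed in time $O(m)$. All lists in a call have size linear in its input, so a level costs $O(m)$ time plus $O(m)$ queue operations. Only two levels need to be stored at once.
\end{proof}

\section{Algorithms for the line}
\label{sec:line}

With $X=\iv1n$, Theorem~\ref{thm:surplus} gives $S=S(F)$. We now construct an increasing sequence of length $|F|-|S|$ and a generating family of at most that size.

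\subsection{Increasing sequences}
\label{sec:seq}

We implement the construction of~\cite[\S\S19--20]{Knu} with search trees. Let $c(x)$ be the number of remaining members of $F$ that contain $x$, minus the number of remaining members of $S$ that do. Repeatedly choose a remaining point $x$ with $c(x)$ minimum. If $c(x)=1$, record a remaining member of $F$ that contains $x$. Then remove $x$ and all members of $F$ and $S$ containing it.

\begin{theorem}
\label{thm:seq}
The recorded members, in reverse order, form an increasing sequence of length $|F|-|S|$. It is found in time $O(m\log m)$.
\end{theorem}
\begin{proof}
If $t$ is a maximal run of remaining points, then $c(x)=c(t,x)$ for $x\in t$. By Lemma~\ref{lem:tight} the minimum is $0$ or $1$. Each step lowers the difference between the sizes of the two families by $c(x)$, and both families end up empty, so $|F|-|S|$ members are recorded. A member recorded after $x$ is removed avoids $x$, so the chosen points are fresh in the reverse order.

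We keep $c$ in a segment tree with range additions and minimum queries. We keep the members in a tree sorted by left extreme, each node storing the largest right extreme below it. Every member is found and removed once, in time $O(\log m)$.
\end{proof}

\subsection{Generators}
\label{sec:gen}

A reduction of $\iv\ell r$ deletes one left extreme $\ell$ and one right extreme $r$, and reassigns the other left extremes of the affected members. We will make these reassignments in batches, one batch for each node of a binary tree on the right extremes. The result may differ from the family of Franzblau and Kleitman, so we must prove that it generates $F$.

A \emph{signed multiset} $z$ of integers has finite support and may have negative multiplicities. We write $z\iv uv$ for its total multiplicity in $\iv uv$. Its \emph{settlement} $\st z$ is the multiset produced by scanning the integers upwards with a \emph{debt} $d$, initially $0$. At $v$ we output $\max\{0,z(v)-d\}$ copies of $v$ and replace $d$ by $\max\{0,d-z(v)\}$. For instance, if $T$ is a multiset, $\st{T-\{\ell\}}$ is $T$ without its least element $\geq\ell$, if it has one.

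The debt after $x$ is $-\min_{u\leq x+1}z\iv ux$. The number of copies output in a range is the total of $z$ there plus the growth of the debt. Thus
\begin{equation}
\label{eq:settle}
\st z\iv vx=\min_{u\leq v}z\iv ux-\min_{u\leq x+1}z\iv ux .
\end{equation}
The following properties hold by induction along the scan.
\begin{itemize}
\item[(S1)] The part of $\st z$ up to $x$ depends only on the part of $z$ up to $x$. Its size is the largest prefix sum of that part of $z$, the empty prefix included.
\item[(S2)] If $z\leq z'$ pointwise, then $\st z\subseteq\st{z'}$.
\item[(S3)] If $L$ is a multiset, then $\st{\st z-L}=\st{z-L}$, because the debts of the two scans add up.
\end{itemize}

We represent candidate generators by pairs $(\ell,r)$, and discard at the end any pair with $\ell>r$. For a family $H$ of pairs, let $H_\tau$ be the multiset of left extremes of the pairs with $r\geq\tau$. These nested multisets determine $H$. If $\st z=\emptyset$, then by (S2) the equations
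\[
\shift(H,z)_\tau=\st{H_\tau+z}\qquad\text{for all }\tau
\]
define a new family of pairs. Algorithm~\ref{alg:shift} performs all these settlements in one scan.

\begin{Algorithm}
\begin{code}
\kw{function} shift($H$, $z$)\\
\>add to $H$ a pair $(v,+\infty)$ for each positive copy of an integer $v$ in $z$; \ $Q\leftarrow\emptyset$;\\
\>\kw{for} each $v$ occurring in $z$ or as a left extreme in $H$, in increasing order, \kw{do}\\
\>\>insert $-\infty$ into $Q$ once for each negative copy of $v$ in $z$;\\
\>\>\kw{for} each pair $(v,e)$ of $H$ \kw{do}\\
\>\>\>insert $e$ into $Q$, and then remove a minimum $q$ from $Q$;\\
\>\>\>\kw{if} $q\neq-\infty$ \kw{then} output $(v,q)$
\end{code}
\caption{\label{alg:shift}Shifting left extremes. We assume $\st z=\emptyset$.}
\end{Algorithm}

\begin{lemma}
\label{lem:shift}
Algorithm~\ref{alg:shift} computes $\shift(H,z)$. No right extreme occurs more often in $\shift(H,z)$ than in $H$.
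\end{lemma}
\begin{proof}
Fix $\tau$, and scan $H_\tau+z$ one copy at a time, taking the negative copies first at each position. We claim that the debt equals the number of elements of $Q$ below $\tau$. A negative copy raises both by one. A pair with $e<\tau$ is absent from the scan; it inserts and removes an element below $\tau$. A pair with $e\geq\tau$ is a positive copy. If the debt is positive, then $q<\tau$ and both numbers drop by one. Otherwise $q\geq\tau$, and the scan outputs $v$. So the scan outputs $v$ exactly when $q\geq\tau$. Taking $\tau$ large shows that $q=+\infty$ never occurs, as $\st z=\emptyset$. Hence each output pair uses up the right extreme of an input pair.
\end{proof}

For an interval $R$, let $w_R$ be the left extremes of the members of $F$ ending in $R$, minus the left extremes of the members of $S$ ending in $R$. We write $w_r$ when $R=\{r\}$. Define a family of pairs $H(R)$, whose multiset of left extremes we call $U(R)$, by
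\begin{equation}
\label{eq:H}
H(\{r\})=\{(\ell,r)\mid\ell\in\st{w_r}\},\qquad
H(R)=\shift\bigl(H(R_0),\,w_{R_1}-U(R_1)\bigr)+H(R_1),
\end{equation}
where $R_0$ and $R_1$ are the left and right halves of $R$. By (S1) and induction, every prefix sum of $U(R)$ is at least that of $w_R$. So $\st{w_R-U(R)}=\emptyset$, and the shifts are well defined. Also by induction, every element of $U(R)$ is the left extreme of a member of $F$ ending in $R$.

The suffix sums $w_r\iv ur=f\iv ur-f\iv u{r-1}$ are nonnegative, so by (S1) the size of $\st{w_r}$ is the total of $w_r$. By Lemma~\ref{lem:shift}, the size of $H(R)$ is at most the total of $w_R$. In particular, $H(\iv1n)$ has at most $|F|-|S|$ members. Each level of~\eqref{eq:H} costs $O(m)$ queue operations, so the time is $O(m\log m\log\log m)$.

\medskip
It remains to show that all demands are served. Fix a point $x$. \emph{For the rest of this section, all multisets of left extremes are truncated to their elements $\leq x$}; by (S1), truncation commutes with settlement. Write $z\preceq z'$ if $z\iv ux\leq z'\iv ux$ for all $u$. Let $\tp T$ be the largest element of a multiset $T$, with $\tp\emptyset=-\infty$. A family $H$ serves the demand $(\iv ab,x)$ iff
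\[
\tp(H_x-H_{b+1})\geq a .
\]

\begin{lemma}
\label{lem:order}
Let $M$ be a multiset with $M\preceq z$. Then $M\preceq\st z\preceq z$. Moreover, if $D$ is a multiset with $\tp D\leq\tp M$, then $\tp(\st z-\st{z-D})\geq\tp D$.
\end{lemma}
\begin{proof}
The suffix sums of $z$ are nonnegative, so the second minimum in~\eqref{eq:settle} is zero, and the first claim follows. Suppose that $a=\tp D$ is finite, and let $k=\st z\iv ax\geq M\iv ax\geq1$. Subtracting $D$ lowers $z\iv ux$ by at least one for $u\leq a$, and does not change it for $u>a$. By~\eqref{eq:settle}, $\st{z-D}\iv ax=\max\{0,\min_{u\leq a}(z-D)\iv ux\}\leq k-1$.
\end{proof}

We compare~\eqref{eq:H} with the process that handles one right extreme at a time. For $r\geq x$ let
\[
\omega_r(T)=\st{T+w_r},\qquad\Gamma_{x-1}=\emptyset,\qquad\Gamma_r=\omega_r(\Gamma_{r-1}).
\]

\begin{lemma}
\label{lem:online}
For $r\geq x$ we have $\Gamma_r\preceq\Gamma_{r-1}+w_r$. If a member $\iv\ell r$ of $F$ or $S$ contains $x$, then $\tp\Gamma_r\geq\ell$.
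\end{lemma}
\begin{proof}
Repeated members of $F$ cancel against their copies in $S$, so we may assume there are none. Run the process of Theorem~\ref{thm:fk}, always choosing a minimal bad interval with least right extreme. These right extremes never decrease; \emph{stage} $r$ consists of the reductions ending at $r$. During stage $r$, let $T$ be the multiset of left extremes of the current members that contain $x$ and end at $r$ or before. When the stage opens, $T$ gains the left extremes of the members of $F$ that contain $x$ and end at $r$.

Reducing $s=\iv\ell r$ does not change $T$ if $\ell>x$. If $\ell\leq x$, the maximal members inside $s$ that contain $x$ are consecutive, say $\iv{a_i}{b_i},\dots,\iv{a_j}{b_j}$. The new members containing $x$ start at $a_{i+1},\dots,a_j$. So $T$ loses $a_i$, which is its least element $\geq\ell$. Since $s$ is bad, $T$ had at least two elements $\geq\ell$. Hence $\tp T$ is unchanged and is at least $\ell$.

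By (S3), $T=\Gamma_r$ at the end of the stage, which gives the second claim. The first holds because each negative copy of $\ell$ removed an element $\geq\ell$.
\end{proof}

\begin{definition}
Let $R=\iv r{r'}$ with $r\geq x$. An inclusion-preserving map $\Psi$ on multisets is \emph{faithful on $R$} if, for every multiset $T\succeq\Gamma_{r-1}$,
\begin{itemize}
\item[(i)] $\Gamma_{r'}\preceq\Psi(T)\preceq T+w_R$;
\item[(ii)] $\tp(\Psi(T)-\Psi(W))\geq\tp(T-W)$ for all $W\subseteq T$.
\end{itemize}
\end{definition}

If two maps are faithful on adjacent intervals, applying first the left one and then the right one is faithful on the union. The map that describes one step of~\eqref{eq:H} is
\[
\Phi_R(T)=U(R)+\st{T+w_R-U(R)} .
\]
Indeed $\Phi_R(\emptyset)=U(R)$, and
\begin{equation}
\label{eq:flags}
H(R)_\tau=\Phi_{R_1}(H(R_0)_\tau)\ \text{ if }\tau\leq\min R_1,\qquad
H(R)_\tau=H(R_1)_\tau\ \text{ if }\tau\geq\min R_1 .
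\end{equation}

\begin{lemma}
\label{lem:faithful}
Let $R=\iv r{r'}$ with $r\geq x$. Then $\omega_r$ is faithful on $\{r\}$ and $\Phi_R$ is faithful on $R$. If $|R|>1$ and $T\succeq\Gamma_{r-1}$, then $\Phi_R(T)\succeq\Phi_{R_1}(\Phi_{R_0}(T))$.
\end{lemma}
\begin{proof}
All these maps preserve inclusion by (S2). Let $T\succeq\Gamma_{r-1}$. Lemma~\ref{lem:online} gives $\Gamma_r\preceq T+w_r$, so $\omega_r$ satisfies (i) by Lemma~\ref{lem:order}. Next let $u\leq\tp T$. If no member of $S$ ending at $r$ starts in $\iv ux$, then $(T+w_r)\iv ux\geq T\iv ux\geq1$. Otherwise $(T+w_r)\iv ux\geq\Gamma_r\iv ux\geq1$ by Lemma~\ref{lem:online}. By~\eqref{eq:settle} we get $\tp\omega_r(T)\geq\tp T$. Property (ii) is now Lemma~\ref{lem:order} with $z=T+w_r$, $M=\omega_r(T)$ and $D=T-W$.

For $\Phi_R$ we use induction on $|R|$. Let $\Psi=\omega_r$ if $|R|=1$, and $\Psi=\Phi_{R_1}\circ\Phi_{R_0}$ otherwise. In both cases $\Psi$ is faithful on $R$ and $\Psi(\emptyset)=U(R)$. Put
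\[
M=\Psi(T)-U(R),\qquad z=T+w_R-U(R).
\]
Then $M$ is a multiset, $M\preceq z$ by (i), and $\tp M\geq\tp T$ by (ii) with $W=\emptyset$. The first part of Lemma~\ref{lem:order} gives $\Psi(T)\preceq\Phi_R(T)\preceq T+w_R$, which proves (i) and the last claim. The second part, with $D=T-W$, gives (ii).
\end{proof}

\begin{theorem}
\label{thm:gen}
If $R=\iv r{r'}$ and $r\leq x\leq b\leq r'$, then
\[
H(R)_x\succeq\Gamma_{r'}\qquad\text{and}\qquad\tp\bigl(H(R)_x-H(R)_{b+1}\bigr)\geq\tp\Gamma_b .
\]
In particular, $H(\iv1n)$ generates $F$.
\end{theorem}
\begin{proof}
We first treat intervals $R$ with $\min R\geq x$. We claim that for $b\in R$ and $T\succeq\Gamma_{\min R-1}$,
\begin{equation}
\label{eq:aux}
\tp\bigl(\Phi_R(T)-H(R)_{b+1}\bigr)\geq\tp\Gamma_b .
\end{equation}
For $|R|=1$ this follows from (i). Otherwise, by Lemma~\ref{lem:faithful}, it suffices to prove~\eqref{eq:aux} with $\Phi_{R_1}(T')$ in place of $\Phi_R(T)$, where $T'=\Phi_{R_0}(T)$; both multisets contain $U(R)$, and hence $H(R)_{b+1}$. If $b\in R_1$, use induction on $R_1$ and $T'$. If $b\in R_0$, use induction on $R_0$ and $T$, and then~\eqref{eq:flags} and property (ii) of $\Phi_{R_1}$ with $W=H(R_0)_{b+1}\subseteq T'$.

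We now prove the statement by induction on $|R|$. If $R=\{x\}$, then $H(R)_x=\Gamma_x$. If $x\in R_1$, the statement for $R$ is the one for $R_1$, by~\eqref{eq:flags}. If $x\in R_0$, put $T=H(R_0)_x$. Then $T\succeq\Gamma_{\max R_0}$ and $H(R)_x=\Phi_{R_1}(T)$, so (i) gives the first inequality. For $b\in R_1$ the second is~\eqref{eq:aux}. For $b\in R_0$ it follows from the induction hypothesis and (ii) with $W=H(R_0)_{b+1}$.

Finally, if $x\in\iv ab\in F$, then $\tp\Gamma_b\geq a$ by Lemma~\ref{lem:online}, so the demand is served.
\end{proof}

Theorems~\ref{thm:surplus}, \ref{thm:seq} and~\ref{thm:gen} prove Theorem~\ref{thm:main} for intervals.

\paragraph{Practical remarks.} With an ordinary balanced tree as the queue, all our algorithms run in time $O(m\log^2m)$. Once $S$ is known, the optimum for the members inside any window $t$ is $\#_tF-\#_tS$, which takes two dominance-counting queries.

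\section{Algorithms for the circle}
\label{sec:circle}

Given $m$ arcs of a cycle with $n$ points, we unroll the cycle. Let $F$ be the infinite family of all intervals that project onto the given arcs modulo $n$. Its members have fewer than $n$ points, and each point lies in at most $m$ of them. By locality, the surpluses of the finite families $F|t$ fit together into a single family $S$, which is invariant under translation by $n$. Earlier results will be applied to $F|t$ for a sufficiently large $t$.

Members of $S$ may wind around the cycle several times. By Lemma~\ref{lem:tight}, however, each point lies in at most $m$ of them. Hence they have fewer than $N=(m+1)n$ points, since a longer one would have $m+1$ translates through a common point. Let $S^\circ$ consist of the members of $S$ ending in $\iv1n$, and put
\[
\nu=m-|S^\circ| .
\]
This is the total of $w_{\iv1n}$, so $\nu\geq0$. We compute $S^\circ$, then at most $\nu$ generators, and then $\nu$ independent demands.

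\subsection{The periodic surplus}

\begin{theorem}
\label{thm:periodic}
The family $S^\circ$ can be computed in time $O(m\log m\log\log m)$ and space $O(m)$.
\end{theorem}
\begin{proof}
For an interval $X$ made of whole periods, take the surplus $S_X$ of the members of $F$ that meet $X$. Let $E_X$ consist of its members not contained in $X$; each of them crosses one of the two ends of $X$. If an interval $t$ is cut into $t_0$ and $t_1$, then $f_X(t)\geq f_X(t_0)+f_X(t_1)$. So a cut is crossed by no more members of $S_X$ than of $F$, and $|E_X|\leq2m$.

Algorithm~\ref{alg:surplus} gives $S_X$ for $X=\iv1n$. Suppose we know $E_Y$, and let $Z$ be the translate of $Y$ immediately to its right. Then $E_Z$ is a translate of $E_Y$. The members of $S_Y$ and $S_Z$ that cross the common boundary, or that leave $Y\cup Z$, all belong to $E_Y$ and $E_Z$. By Theorem~\ref{thm:merge}, we obtain $E_{Y\cup Z}$ by merging $E_Y$ with $E_Z$ and dropping the members inside $Y\cup Z$.

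After $O(\log m)$ doublings we have $|Y|\geq N$. Translate $Y$ so that it ends at $0$, and merge $E_Y$ with the whole of $S_Z$ for $Z=\iv1n$. By locality, the output members that lie in $Y\cup Z$ and end in $Z$ form $S^\circ$. Each merge involves $O(m)$ intervals. After their extremes are replaced by ranks, it takes time $O(m\log\log m)$.
\end{proof}

\subsection{Generators}

We apply~\eqref{eq:H} to two periods, and account for all later periods by a single shift. Let $L$ be the multiset of left extremes of the members of $S$ that start at $n$ or before and end after $2n$. These members contain the point $n$, so $|L|\leq m$. Compute
\[
K=\shift\bigl(H(\iv1{2n}),-L\bigr).
\]
Among the pairs of $K$ with right extreme in $\iv1n$, keep those that are intervals with fewer than $n$ points, and project them onto the cycle. This takes time $O(m\log m\log\log m)$. By Lemma~\ref{lem:shift} it produces at most $|H(\iv1n)|\leq\nu$ arcs.

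\begin{theorem}
\label{thm:cgen}
These arcs generate the given family.
\end{theorem}
\begin{proof}
Lift a demand to $(\iv ab,x)$ with $x\in\iv1n$, so that $b<2n$, and truncate multisets at $x$. No member of $F$ ending after $2n$ contains $x$. By (S3), the map $T\mapsto\st{T-L}$ is therefore the composition of the maps $\omega_r$ for $2n<r\leq2n+N$, and it is faithful. Theorem~\ref{thm:gen} for $R=\iv1{2n}$ and property (ii) give $\tp(K_x-K_{b+1})\geq\tp\Gamma_b\geq a$. So some pair $(\ell,r)$ of $K$ serves the demand. If $r\leq n$ we are done. Otherwise $\ell\leq n<r$, and it suffices to show that $(\ell-n,r-n)$ is also in $K$.

Let $1\leq\tau\leq n+1$ and $R=\iv{n+1}{2n}$. By~\eqref{eq:flags},
\[
K_{\tau+n}=\st{H(R)_{\tau+n}-L},\qquad K_\tau=\bigl\lfloor\Phi_R\bigl(H(\iv1n)_\tau\bigr)-L\bigr\rfloor .
\]
Members of $F$ ending in $R$ start after $0$, so neither $U(R)$ nor the positive part of $w_R$ has elements $\leq0$. By (S3), $K_\tau$ thus agrees up to $0$ with $\st{H(\iv1n)_\tau-L'}$, where $L'$ consists of the left extremes $\leq0$ of the members of $S$ ending after $n$. Translation by $n$ takes $L'$ to $L$ and $H(\iv1n)$ to $H(R)$. Hence it takes the part of $K_\tau$ up to $0$ to the part of $K_{\tau+n}$ up to $n$. Comparing $\tau=r-n$ with $\tau=r-n+1$ shows that $(\ell-n,r-n)\in K$.
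\end{proof}

\subsection{Independent demands}

We look for a place where the cycle can be opened without loss. For an interval $J$, let $g(J)$ be the largest length of an increasing sequence of members of $F$ that start in $J$ and have their fresh points in $J$. Let $\sigma(J)$ be the number of members of $F$ starting in $J$, minus the number of members of $S$ starting in $J$. Call $J$ \emph{tight} if $g(J)=\sigma(J)$. Note that $\sigma(J)=\nu$ whenever $|J|=n$.

Write $c(\ell,x)$ for the value of $c(\iv\ell r,x)$ when $r$ is large, and $c(x)$ for the value of $c(\ell,x)$ when $\ell$ is small. Both values are reached once the moving extreme is at distance $N$ from $x$.

\begin{lemma}
\label{lem:tightint}
A suffix of a tight interval is tight, and so is the union of two adjacent tight intervals. If $c(\ell,x)\leq1$, then $\iv\ell x$ is tight.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mono}, with all points active and $r$ large, gives $\sigma\iv\ell\ell\geq g\iv\ell p-g\iv{\ell+1}p$. Thus $\sigma-g$ is nonnegative, and it does not grow when we pass to a suffix. For adjacent intervals $\sigma$ is additive, while $g$ is superadditive, because the sequence for the right interval can be placed first. This proves the first two claims.

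For the third, let $t=\iv\ell r$ with $r$ large. If $c(\ell,x)\leq1$, then $c(\ell,x)=\chi(t,x)$ by Lemma~\ref{lem:tight}, and
\[
\sigma\iv\ell x=f\iv\ell{x-1}+c(\ell,x)=f\iv\ell{x-1}+\chi(t,x)\leq g\iv\ell x.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:cdual}
A set of $\nu$ independent demands can be found in time $O(m\log m\log\log m)$.
\end{theorem}
\begin{proof}
We first find a tight interval with at least $n$ points, possibly after reflecting the cycle. The values $c(1),\dots,c(n)$ are obtained from $S^\circ$ by prefix sums. If some $c(x)\leq1$, then $\iv{x-N}x$ is tight. Suppose instead that $c(x)\geq2$ for all $x$.

Start with $\ell=1$. As long as $\ell\leq n$ and some $x\in\iv\ell{2n}$ has $c(\ell,x)\leq1$, replace $\ell$ by $x+1$. This walk takes time $O(m\log m)$ with the segment tree of Section~\ref{sec:seq}, from which a member is removed when $\ell$ passes its left extreme. If the walk reaches $\ell>n$, then $\iv1{\ell-1}$ is tight by Lemma~\ref{lem:tightint}. If it stops at $\ell\leq n$, then $c(\ell,x)\geq2$ for \emph{all} $x\geq\ell$. Indeed, for $x>2n$ all members of $F$ containing $x$ start after $\ell$, so $c(\ell,x)\geq c(x)$.

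Run the same walk on the reflected family. If it also stops early, there is an $r$ such that $c(\iv ur,x)\geq2$ whenever $u+N\leq x\leq r$. By periodicity we may take $r\geq\ell+2N$. Every point of $t=\iv\ell r$ is then at distance at least $N$ from one extreme, so $c(t,x)\geq2$ throughout $t$. This contradicts Lemma~\ref{lem:tight}. Hence one of the two walks succeeds.

Let $J$ consist of the last $n$ points of the tight interval found. Then $g(J)=\sigma(J)=\nu$. Intersect with $J$ the $m$ members of $F$ that start in $J$, and apply Theorems~\ref{thm:surplus} and~\ref{thm:seq}. We get an increasing sequence $I_1,\dots,I_\nu$ of members starting in $J$, with fresh points $x_i\in J$.

Order the demands $(I_i+kn,x_i+kn)$ by decreasing $k$, and then by increasing $i$. The point of each lies outside the intervals of all earlier ones, so no interval serves two of them. An arc serving the projections of $(I_i,x_i)$ and $(I_j,x_j)$, with $i\neq j$, would lift to such an interval. The $\nu$ projected demands are therefore independent.
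\end{proof}

Theorems~\ref{thm:periodic}, \ref{thm:cgen} and~\ref{thm:cdual} complete the proof of Theorem~\ref{thm:main}. The circular minimax theorem was not used; it follows from the construction.

\section{Previous work}

Chaiken, Kleitman, Saks and Shearer~\cite{CKSS} proved the minimax theorem for rectangle covers of polygons that are convex in both directions. Gy\H{o}ri~\cite{Gyo} removed one of the two convexity assumptions, settling a conjecture of Frank about intervals, and Lubiw~\cite{Lub} gave a weighted version. The quadratic algorithm is due to Franzblau and Kleitman~\cite{FrK}. The multiset of reduced intervals, its locality, and the way to extract an increasing sequence from it come from their work and from Knuth's exposition~\cite{Knu}. We know of no published subquadratic algorithm for arbitrary families of intervals.

The circular theorem is a special case of the theorem of Frank and Jord\'an~\cite{FrJ} on covering pairs of sets. Frank~\cite{Fra} gave a combinatorial algorithm for it, based on uncrossing and Dilworth's theorem rather than on reductions. Bencz\'ur, F\"orster and Kir\'aly~\cite{BFK} implemented and improved that algorithm. Soto and Telha~\cite{SoT} applied similar ideas to a planar generalisation of the linear problem, obtaining deterministic time $O(m^{2.5}\sqrt{\log m})$, and randomised time close to that of matrix multiplication. They also survey the connections with biclique covers and jump numbers. None of these algorithms is known to us to be subquadratic.

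The algebra of antichains of minimal intervals is due to Clarke, Cormack and Burkowski~\cite{CCB}, and we use the algorithms of Boldi and Vigna~\cite{BoV} for its two operators. Encoding the answers for all windows by a sparse set of pairs, and composing such encodings recursively, is a pattern familiar from Tiskin's work on string comparison~\cite{Tis}; the composition rule here is a different one. The predecessor sweep in Algorithm~\ref{alg:merge} is of the kind used for longest common subsequences~\cite{HuS}.

\section{Conclusions}

Minimum generating families of intervals and of circular arcs, together with certificates of optimality, can be found in time $O(m\log m\log\log m)$ and linear space. Both algorithms rest on the greedy composition of surpluses. On the circle, the optimum is the number of arcs minus the number of Franzblau--Kleitman reductions per period of the unrolled family, which answers Knuth's question for that setting.

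We do not know whether the factor $\log\log m$ can be removed. Doing so would match the comparison lower bound.

\begin{thebibliography}{99}

\bibitem{BFK} A.~A. Bencz\'ur, J.~F\"orster and Z.~Kir\'aly. Dilworth's theorem and its application for path systems of a cycle---implementation and analysis. In \emph{Proc.\ ESA 1999}, LNCS 1643, pages 498--509.

\bibitem{BoV} P.~Boldi and S.~Vigna. Efficient optimally lazy algorithms for minimal-interval semantics. arXiv:0710.1525, 2007.

\bibitem{CKSS} S.~Chaiken, D.~J. Kleitman, M.~Saks and J.~Shearer. Covering regions by rectangles. \emph{SIAM J.\ Algebraic Discrete Methods}, 2:394--410, 1981.

\bibitem{CCB} C.~L.~A. Clarke, G.~V. Cormack and F.~J. Burkowski. An algebra for structured text search and a framework for its implementation. \emph{Comput.\ J.}, 38:43--56, 1995.

\bibitem{CuR} J.~C. Culberson and R.~A. Reckhow. Covering polygons is hard. \emph{J.\ Algorithms}, 17:2--44, 1994.

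\bibitem{vEB} P.~van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. \emph{Inform.\ Process.\ Lett.}, 6:80--82, 1977.

\bibitem{Fra} A.~Frank. Finding minimum generators of path systems. \emph{J.\ Combin.\ Theory Ser.~B}, 75:237--244, 1999.

\bibitem{FrJ} A.~Frank and T.~Jord\'an. Minimal edge-coverings of pairs of sets. \emph{J.\ Combin.\ Theory Ser.~B}, 65:73--110, 1995.

\bibitem{FrK} D.~S. Franzblau and D.~J. Kleitman. An algorithm for covering polygons with rectangles. \emph{Inform.\ and Control}, 63:164--189, 1984.

\bibitem{Gyo} E.~Gy\H{o}ri. A minimax theorem on intervals. \emph{J.\ Combin.\ Theory Ser.~B}, 37:1--9, 1984.

\bibitem{HuS} J.~W. Hunt and T.~G. Szymanski. A fast algorithm for computing longest common subsequences. \emph{Comm.\ ACM}, 20:350--353, 1977.

\bibitem{Knu} D.~E. Knuth. Irredundant intervals. \emph{ACM J.\ Exp.\ Algorithmics}, 1, 1996. arXiv:math/9606232.

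\bibitem{Lub} A.~Lubiw. A weighted min-max relation for intervals. \emph{J.\ Combin.\ Theory Ser.~B}, 53:151--172, 1991.

\bibitem{SoT} J.~A. Soto and C.~Telha. Independent sets and hitting sets of bicolored rectangular families. arXiv:1411.2311, 2014.

\bibitem{Tis} A.~Tiskin. Fast distance multiplication of unit-Monge matrices. \emph{Algorithmica}, 71:859--888, 2015.

\end{thebibliography}

\end{document}
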